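# Boundary states of the supersymmetric $U_q(\widehat{sl}(M+1|N+1))$ chain at arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct boundary states for $U_q(\widehat{sl}(M+1|N+1))$ with a diagonal $K$-matrix, for generic $q$, every parity sequence and every complex level $k$ with $|q^{2(k+M-N)}|\ne1$. The states are defined on irreducible highest weight modules, which need not be integrable. Their matrix elements are ratios of fused $K$-matrices, and their eigenvalues are explicit infinite products.

## 1. Introduction

The algebraic analysis method describes a semi-infinite solvable chain through highest weight modules and vertex operators. The transfer matrix of a chain with a diagonal boundary is proportional to $\sum_i(-1)^{[v_i]}\Phi_i^*(z^{-1})K_i(z)\Phi_i(z)$. The inversion relation of the vertex operators reduces its eigenvalue problem to
$$\langle B|\Phi_i^*(z^{-1})K_i(z)=\Lambda(z)\,\langle B|\Phi_i^*(z).\tag{1.1}$$
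Kojima [1] solved (1.1) for $U_q(\widehat{sl}(M+1|N+1))$ at level one. His solution is a Gaussian vector on a Fock space [6], whose identification with the irreducible module $V(\Lambda_{M+1})$ is a conjecture there.

In this paper we solve (1.1) with the level and the highest weight as complex parameters.

- For the scalar $K$-matrix we obtain a one-parameter family of solutions on every irreducible module $V(\lambda)$.
- A diagonal $K$-matrix that is not equivalent to a scalar marks two nodes of the circular Dynkin diagram. We obtain solutions whenever the Dynkin labels of $\lambda$ vanish in the interior of one of the two resulting arcs. This covers $\Lambda_{M+1}$ for all the $K$-matrices of [1].

The solutions form a multiplet of the unbroken finite symmetry. One and the same multiplet solves (1.1) for every vertex operator with target $V(\lambda)$.

Our method uses no free fields. We characterize the multiplet by a relation $K'(u)\,B\,L(u)=B\,A(u)K(u)$, where $L$ and $A$ are the creation and annihilation $L$-operators and $K'$ is a second, operator-valued $K$-matrix. The reflection equation for $K$ and $K'$ gives existence. The quantum Casimir operator shows that $B$ descends to the irreducible module, and it also determines the eigenvalue.

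Let us comment on earlier work. The constructions of boundary states for these chains that we know of [1–5] use level-one bosonization. Our defining relation is a form of Sklyanin's dressing [8]. Related relations occur for the symmetry of the half-infinite XXZ chain [9] and for integrable matrix product states [10]. The use of fused $K$-matrices as functionals on an $RTT$ algebra goes back to [11], and the form of $K'$ is due to [12]. The difference equation is derived by the method of [13], used for boundary problems in [14].

Our result has three limitations.

- We take $q$ transcendental.
- We exclude the critical level, which at level one is the case $N=M+1$.
- We prove (1.1), as [1] does. We do not prove inversion relations or the identification with the lattice transfer matrix.

Section 2 introduces the $R$- and $K$-matrices, and Section 3 the $L$-operators and vertex operators. Section 4 states the main theorem and Section 5 proves it. Appendix A compares our $K$-matrices with those of [1]. Appendix B contains the trace identities.

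## 2. The chain with a boundary

Fix a transcendental number $q$ with $0<|q|<1$. Let $M\neq N$ and $n=M+N+2$. Let $\nu_1,\dots,\nu_n$ be any sequence of $M+1$ signs $+1$ and $N+1$ signs $-1$. The non-super case $N=-1$ is allowed. We set
$$\omega=q-q^{-1},\quad s_i=\nu_{i+1}+\dots+\nu_n,\quad h=s_0=M-N,\quad Q=q^{2h},\quad D=\mathrm{diag}(q^{2s_i+\nu_i}).$$
Let $V=\bigoplus_i\mathbf Cv_i$, with $v_i$ even exactly when $\nu_i=1$. The opposite parity convention of [1] changes only signs of components. Tensor products are graded, and subscripts on matrices label tensor factors. We write $P$ for the graded permutation and $\mathrm{Tr}\,Z=\mathrm{str}(DZ)$.

**Definition 2.1.** The Perk–Schultz $R$-matrix is $R(x)=\chi(x)P\check R(x)$, where
$$\check R=P\Big(\sum_{i,j}q^{-\nu_i\delta_{ij}}E_{ii}\otimes E_{jj}-\omega\sum_{i<j}\nu_jE_{ij}\otimes E_{ji}\Big),\qquad \check R(x)=\check R-\frac{\omega x}{1-x}.$$
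The series $\chi(x)\in1+x\mathbf C[[x]]$ is fixed by
$$\chi(x/Q)=\vartheta(x)\chi(x),\qquad \vartheta(x)=\frac{(1-q^2x)(1-q^{-2}x)}{(1-x)^2}.\tag{2.1}$$

The Hecke relation $\check R-\check R^{-1}=-\omega$ holds. The reflection equation is
$$R_{21}(u/u')K_1(u)R_{12}(uu')K_2(u')=K_2(u')R_{21}(uu')K_1(u)R_{12}(u/u').\tag{2.2}$$

**Proposition 2.2** ([12, Proposition 1]). *Let $Y$ be an even operator-valued matrix with*
$$\check RY_2\check RY_2=Y_2\check RY_2\check R.\tag{2.3}$$
*Then $\kappa(Y;u)=(Y-u)(1-uY)^{-1}$ solves (2.2).*

Fix $0\le\ell<n$ and put $Q'=q^{2s_\ell}$. Split $V$ into two blocks $V'\oplus V''$, where $V'$ is spanned by $v_1,\dots,v_\ell$.

Suppose that $Y$ is block diagonal, vanishes on $V'$, and solves (2.3) on $V''\otimes V''$. Then it solves (2.3) on $V\otimes V$. Indeed, on $(V'\otimes V'')\oplus(V''\otimes V')$ the operator $Y_2$ is supported on the first summand. The operator $\check RY_2\check R$ is supported on the second, where it equals $Y_1$.

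**Definition 2.3.** For $r\in\mathbf C^\times$ we set, in block form,
$$K(u)=\kappa(\mathrm{diag}(0,r);u)=\mathrm{diag}\Big(-u,\ \frac{r-u}{1-ru}\Big).$$
Its $j$-th diagonal entry is denoted by $K(u)_j$.

This matrix is proportional to $\mathrm{diag}\big(1,\frac{1-r/u}{1-ru}\big)$, and it is scalar when $\ell=0$. By Appendix A, every $K$-matrix of [1] takes this form after a rotation of the Dynkin diagram.

## 3. Mathematical formulation

### 3.1 The quantum superalgebra

Weights are combinations of $\epsilon_1,\dots,\epsilon_n,\Lambda_0,\delta$. The nonzero pairings are $(\epsilon_i,\epsilon_i)=\nu_i$ and $(\Lambda_0,\delta)=1$. We write $\lambda_i=(\lambda,\epsilon_i)$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\alpha_0=\delta-\epsilon_1+\epsilon_n$. We choose the Weyl vector $\rho$ with $q^{2\rho_i}=D_{ii}$ and $(\rho,\delta)=h$.

Let $U=U_q(\widehat{sl}(M+1|N+1))$, defined as the quotient by the radical of the standard pairing [15]. Its coproduct is
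$$\Delta e_i=e_i\otimes1+q^{h_i}\otimes e_i,\qquad \Delta f_i=f_i\otimes q^{-h_i}+1\otimes f_i.$$
We adjoin Cartan elements $H_i$ acting on the weight $\lambda$ by $\lambda_i$. Since $h\ne0$, this adds only a central element. The evaluation module $(V_z,\pi_z)$ is given by
$$e_i=E_{i,i+1},\quad f_i=\nu_iE_{i+1,i},\quad e_0=\nu_nzE_{n1},\quad f_0=z^{-1}E_{1n}.$$

We use the standard properties of the universal $R$-matrix [13, 15, 16]. It has the form $\mathcal R=\big(\sum_\beta g^+_\beta\otimes g^-_\beta\big)q^{-T}$. Here $g_\beta^\pm\in U^\pm$ has weight $\pm\beta$, sums over dual bases are understood, and $T$ is the pairing of weights. It is quasi-triangular, and
$$(S\otimes1)\mathcal R=(1\otimes S^{-1})\mathcal R=\mathcal R^{-1},\qquad S^2=\mathrm{Ad}\,q^{-2\rho}.$$
On the weight space $\xi$ of a module with highest weight $\lambda$, the Casimir operator acts by
$$\Omega:=\sum_\beta(-1)^{[g_\beta^+]}S(g^-_\beta)g^+_\beta=q^{(\lambda,\lambda+2\rho)-(\xi,\xi+2\rho)}.\tag{3.1}$$

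### 3.2 $L$-operators

Let $H$ be a highest weight module of level $k\in\mathbf C$. We put
$$t=q^{-k},\qquad p=q^{2(k+h)}=Q/t^2.$$
Let $\tau$ be the substitution $u\mapsto tu$. On $V[u^{\pm1}]\otimes H$ we define power series $C$, $A$ and $L$ by
$$\mathcal R=C(u)\tau,\qquad \mathcal R_{21}=\tau A(u^{-1}),\qquad L(u)=C(u)^{-1}.$$
The matrix $L(0)$ is upper triangular with diagonal $q^{H_i}$. All other coefficients of $L(u)$ lower the weight, and they include each $f_i$ times an invertible Cartan element. Similarly, $A(0)$ is lower triangular with diagonal $q^{-H_i}$. The other coefficients of $A(u)$ raise the weight and include each $e_i$ in the same way.

For a linear map $x:V\to H$ we set
$$(\mathcal L_ux)_1=\mathrm{Tr}_0\big(L_0(u)x_1P_{01}\big),\qquad(\mathcal C_ux)_1=\mathrm{str}_0\big(D_0^{-1}C_0(u)x_1P_{01}\big).$$
Apply $S\otimes1$ to $\mathcal R^{-1}\mathcal R=1$ and use $\pi_u\circ S^2=\mathrm{Ad}(D^{-1})\circ\pi_{u/Q}$. This gives the crossing relation
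$$\mathcal C_{u/Q}\,\mathcal L_u=1.\tag{3.2}$$
On $V_u\otimes V_{u'}$ the element $\mathcal R$ acts as $R(u/u')$. Its scalar factor is (2.1), by (3.2) for $H=V_{u'}$ together with (B.2). The Yang–Baxter equation for $\mathcal R$ now reads
$$R_{12}(u/u')L_2(u')L_1(u)=L_1(u)L_2(u')R_{12}(u/u'),\tag{3.3}$$
$$A_2(u')R_{12}(uu')C_1(u)=C_1(u)R_{12}(t^2uu')A_2(u').\tag{3.4}$$

### 3.3 Vertex operators

Let $V(\lambda)$ be the irreducible module with highest weight $\lambda$ of level $k$. Let $H'$ be any highest weight module with highest weight $\mu=\lambda-\epsilon_j$.

**Definition 3.1.** A vertex operator of type $j$ is an intertwiner $\Phi(z)$ from $H'\otimes V_z$ to the completion of $V(\lambda)$, normalized as follows. Put $\psi(z)v=\Phi(z)(|\mu\rangle\otimes v)$. The coefficient of $z^m$ in $\psi(z)v_i$ has weight $\mu+\epsilon_i-m\delta$, and $\psi(z)v_j=|\lambda\rangle+O(z)$.

Up to signs, the components $\Phi(z)(\,\cdot\otimes v_i)$ are the operators $\Phi_i^*(z)$ of (1.1). The coproduct formulas for $\mathcal R$ give
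$$C_0(u)\Phi_1(z)=\Phi_1(z)R_{01}(u/z)C_0(u),\qquad A_0(u)\Phi_1(z)=\Phi_1(z)A_0(u)R_{10}(uz).\tag{3.5}$$
Put $a=\mathrm{diag}(q^{-\mu_i})$ and $\bar\psi=\psi a^{-1}$. Since $a\otimes a$ commutes with $R$, we have
$$A_0(u)\bar\psi_1(z)=\bar\psi_1(z)R_{10}(uz)a_0.\tag{3.6}$$

**Proposition 3.2.** *With $c=q^{2\mu_j+\nu_j}D_{jj}$,*
$$\mathcal L_{pz}\bar\psi(z)=c\,\psi(pz),\qquad c\,\mathcal C_{pz/Q}\psi(pz)=\bar\psi(z).\tag{3.7}$$

*Proof.* The intertwining property gives $g_\beta^+\psi(z)=q^{(\beta,\mu)}\psi(z)\pi_z(g_\beta^+)$.

Consider the part of $L(u)$ that acts on $v_i$ and lowers the weight in $V(\lambda)$ from $\xi+\beta$ to $\xi$. By $(1\otimes S^{-1})\mathcal R=\mathcal R^{-1}$, it equals
$$q^{\xi_i-2(\rho,\beta)}\,\pi_{tu}(g_\beta^+)\otimes S(g_\beta^-).$$
Since $tp=q^{(\delta,\mu+2\rho)}$, we also have
$$a^{-1}D\,\pi_{tpz}(g_\beta^+)v_i=q^{(\beta,\mu+2\rho)+\mu_i}D_{ii}\,\pi_z(g_\beta^+)v_i.$$
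Together these give $(\mathcal L_{pz}\bar\psi(z))v_i=q^{2\mu_i+\nu_i}D_{ii}\,\Omega\,\psi(z)v_i$. By (3.1), the right side is $c\,\psi(pz)v_i$. The second formula follows from (3.2). Q.E.D.

## 4. Boundary state

From now on we assume
$$|p|\ne1,\qquad(\lambda,\alpha_i)=0\quad(1\le i<\ell).\tag{4.1}$$
The second condition is empty for $\ell\le1$. We normalize the extra central element so that $\lambda_1=\dots=\lambda_\ell=0$.

Let $U^\circ$ be the subalgebra generated by the $q^{\pm H_i}$ and by $e_i,f_i$ with $i\ne0,\ell$. Let $W$ be its irreducible module with highest weight $\lambda$ and highest vector $v_\lambda$.

We write $A^\circ,C^\circ,L^\circ$ for the block diagonal parts of $A(0),C(0),L(0)$. They are the $L$-operators of $U^\circ$, and $R^\circ$ denotes its $R$-matrix on $V\otimes V$. The double braiding $A^\circ C^\circ$ solves (2.3) on $V''\otimes V''$.

**Definition 4.1.** On $V\otimes W$ we set
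$$Y=\mathrm{diag}\big(0,\ rt\,A^\circ C^\circ|_{V''}\big),\qquad K'(u)=\gamma(u)\,\kappa(Y;tu),$$
where $\gamma(u)\in t^{-1}+u\mathbf C[[u]]$. We define the fused $K$-matrix
$$\mathbf K_m=K_1(u_1)\cdot R_{12}K_2(u_2)\cdots R_{1m}\cdots R_{m-1,m}K_m(u_m),\qquad R_{bb'}=R_{bb'}(u_bu_{b'}).$$
The matrix $\mathbf K_m'$ is defined in the same way from $K'$ and $R'_{bb'}=R_{bb'}(t^2u_bu_{b'})$.

To write the eigenvalue we put
$$x_i=q^{2(s_\ell-s_{i-1}-\lambda_i)},\qquad\sigma_\pm=\sum_{i>\ell}(1-q^{\pm2\nu_i})x_i^{\pm1},\qquad \eta=\frac{(1-q^2Q)(1-q^{-2}Q)}{1-Q^2},$$
$$c_+=\frac{t^2\sigma_+-1+Q'}{1-Q}+\iota\Big(1-\frac{q^{2\nu_j}x_j}{p}\Big),\qquad c_-=\frac{\sigma_--Q+Q/Q'}{1-Q}+\iota\Big(\frac{q^{-2\nu_j}}{x_j}-1\Big).$$
Here $\iota=1$ if $j>\ell$, and $\iota=0$ otherwise. For an expression $F(q,t,r,x_i,z)$ we write
$$\mathrm{Exp}[F]=\exp\sum_{m\ge1}\frac1mF(q^m,t^m,r^m,x_i^m,z^m),$$
and we set
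$$\varphi_j(z)=\mathrm{Exp}\Big[\frac p{p-1}\big(\eta z^2+(rc_++r^{-1}c_-)z\big)\Big].\tag{4.2}$$
Since $|p|,|Q|\ne1$, this is a ratio of convergent double infinite products. It is therefore meromorphic on $\mathbf C$.

**Theorem 4.2** (main theorem). *Assume (4.1).*

*(i) There is a unique pair consisting of a series $\gamma$ and a linear map $B:V(\lambda)\to W$ such that $B$ commutes with the $H_i$, $B|\lambda\rangle=v_\lambda$, and*
$$K'(u)\,B\,L(u)=B\,A(u)\,K(u).\tag{4.3}$$
*The map $B$ is $U^\circ$-linear and surjective. Its matrix elements are*
$$B\,L_m(u_m)\cdots L_1(u_1)|\lambda\rangle=(\mathbf K'_m)^{-1}A_1^\circ\cdots A_m^\circ\,\mathbf K_m\,v_\lambda.\tag{4.4}$$

*(ii) Let $\Phi(z)$ be any vertex operator of type $j$. Then $\varphi_j(z)^{-1}B\Phi(z)$ takes each vector of $H'\otimes V$ to a Laurent polynomial in $z$, and*
$$B\,\Phi(z^{-1})K(z)=\Lambda_j(z)\,B\,\Phi(z),\qquad\Lambda_j(z)=K(z)_j\,\frac{\varphi_j(z^{-1})}{\varphi_j(z)}.\tag{4.5}$$
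*In this situation $\gamma$ is given by (5.6).*

Thus $\langle B|=f\circ B$ is a nonzero solution of (1.1) for every nonzero $f\in W^*$. Suppose that a vertex operator $\Phi'(z):V(\lambda)\to H'\otimes V_z$ satisfies the inversion relation $\Phi(z)\Phi'(z)=1$. Then, as in [1], relation (4.5) says that these functionals are eigenvectors of $T_B(z)=\Phi(z^{-1})K(z)\Phi'(z)$ with eigenvalue $\Lambda_j(z)$. Inversion relations at level one are studied in [7].

**Corollary 4.3.** *Let $N\ne M+1$. For each $K$-matrix of [1], relation (1.1) has nonzero solutions on the irreducible module $V(\Lambda_{M+1})$, and on $V(\Lambda_b)$ for every other node $b$.*

*Proof.* Here $p=q^{2(M-N+1)}$, so $|p|\ne1$. By Appendix A we may take as first block an arc that does not have $b$ in its interior. Q.E.D.

**Example 1.** Take $n=2$, $\nu=(1,1)$, $\ell=1$, $\lambda=\Lambda_0$ and $j=2$. Then (4.2) becomes
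$$\varphi_2(z)=\frac{(q^4rz;q^4)_\infty\,(q^6z^2;q^8)_\infty}{(q^2rz;q^4)_\infty\,(q^8z^2;q^8)_\infty},$$
the function found by bosonization for the XXZ chain in [2].

**Example 2.** Take the parity sequence of [1], the scalar $K$-matrix and $\lambda=\Lambda_{M+1}$, with $\lambda_i=1$ for $i\le M+1$ and $\lambda_i=0$ otherwise. Then
$$\varphi_{M+1}(z)=\mathrm{Exp}\Big[\frac{Q^2-q^2Q}{1-Q^2}z^2+\frac{(1-q^{-2N-2})(q^{2M}r+q^2/r)}{1-Q}z\Big].$$
The normalized eigenvalue $\varphi_{M+1}(z^{-1})/\varphi_{M+1}(z)$ depends on $r$, although the boundary condition does not. So even in the setting of [1] we obtain a continuous family of solutions.

## 5. Proof of main theorem

### 5.1 Construction of $B$

Let $\widetilde V$ be the Verma module with highest weight $\lambda$. Put $\zeta(u)=1+\sum_{m\ge1}\zeta_mu^m$, where $\zeta_m$ is a commuting indeterminate of weight $-m\delta$.

Take the free superalgebra on the coefficients of a matrix power series $\mathsf L(u)$. Let $\mathcal N$ be its quotient by the two-sided ideal of the relations (3.3) and by the left ideal generated by
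$$\mathsf L_{ii'}(0)\quad(i>i'),\qquad\mathsf L_{ii}(0)-q^{\lambda_i}.\tag{5.1}$$

**Proposition 5.1.** *The assignment $\mathsf L(u)\mapsto\zeta(u)L(u)$, $1\mapsto|\lambda\rangle$ is an isomorphism $\mathcal N\to\widetilde V\otimes\mathbf C[\zeta_1,\zeta_2,\dots]$.*

*Proof.* The map is well defined by (3.3). Its image is stable under $L(0)$ and under the coefficient of $u$ in $L_{n1}(u)$, hence under all $f_i$. The coefficient of $u^m$ in $\zeta(u)L_{11}(u)$ then shows, by induction on $m$, that the image is stable under $\zeta_m$. So the map is surjective. It remains to compare the dimensions of weight spaces.

At $u=0$, relation (3.3) reads
$$\mathsf L_1(0)\mathsf L_2(u')=R(0)\mathsf L_2(u')\mathsf L_1(0)R(0)^{-1}.$$
Since $R(0)$ is triangular, $\mathsf L(0)$ is upper triangular on all of $\mathcal N$, with diagonal $q^{H_i}$. Hence $\mathcal N$ is a quotient of the free algebra on the remaining generators, whose weight spaces are finite dimensional.

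After the substitution $\mathsf L\mapsto\mathsf L\,\mathrm{diag}(q^{-\lambda_i})$, the relations have coefficients in $\mathbf Z[q^{\pm1}]$. At $q=1$ they say that the generators supercommute. Their rank at a transcendental $q$ is at least their rank at $q=1$. Thus the weight multiplicities of $\mathcal N$ are at most those of $U(\hat{\mathfrak n}^-)\otimes\mathbf C[\zeta_1,\zeta_2,\dots]$, where $\hat{\mathfrak n}^-$ is the negative part of $\widehat{sl}(M+1|N+1)$.

On the other hand, the multiplicities of $U^-$ are at least those of $U(\hat{\mathfrak n}^-)$; compare [15]. Indeed, they are at least the ranks of the Shapovalov form on monomials in the $f_i$, for any integral highest weight. These ranks are again at least their values at $q=1$, which for a generic integral weight are the classical multiplicities. Q.E.D.

We first take $\gamma=t^{-1}$ and put $F_m=(\mathbf K_m')^{-1}A_1^\circ\cdots A_m^\circ\mathbf K_m$.

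**Proposition 5.2.** *The formula $\widetilde B\big(\mathsf L_m(u_m)\cdots\mathsf L_1(u_1)\big)=F_mv_\lambda$ defines a linear map $\widetilde B:\mathcal N\to W$.*

*Proof.* There are three things to check.

(a) *$F_m$ is a power series.* Put $\Gamma(u)=\mathrm{diag}(u^{1/2},1)$ in block form, and $\hat K=\mathrm{diag}(-1,r)$. The matrices
$$\Gamma L\Gamma^{-1},\quad\Gamma^{-1}A\Gamma,\quad\Gamma^{-1}K\Gamma^{-1},\quad\Gamma^{-1}K'\Gamma^{-1},\quad\Gamma_1R\,\Gamma_1^{-1}$$
are power series in $u^{1/2}$. Their constant terms are
$$L^\circ,\quad A^\circ,\quad\hat K,\quad\hat KA^\circ C^\circ,\quad R^\circ,\tag{5.2}$$
and all of these are invertible. The conjugate of $F_m$ by $\prod_b\Gamma_b(u_b)$ is obtained by replacing $K,K',R,R'$ with these gauged matrices. So it is a power series in the $u_b^{1/2}$, and at $u_b=0$ it is block diagonal in the factor $b$. Undoing the conjugation therefore creates no pole.

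(b) *The relations (3.3) hold.* The Yang–Baxter equation and (2.2) give
$$R_{b+1,b}(u_b/u_{b+1})\,\mathbf K_m=\mathbf K_m^{(b,b+1)}\,R_{b,b+1}(u_b/u_{b+1}),$$
where the superscript exchanges the two factors and their variables. The same holds for $\mathbf K_m'$, by Proposition 2.2 and the remark after it. On $v_\lambda$ all the $A^\circ_b$ act by the same diagonal matrix, so their product commutes with $R_{b+1,b}$. Hence
$$R_{b,b+1}F_mv_\lambda=F_m^{(b,b+1)}R_{b,b+1}v_\lambda.$$

(c) *The left ideal (5.1) is annihilated.* Write $\mathbf K_m=K_1R_{12}\cdots R_{1m}\mathbf K_{[2,m]}$, where $[2,m]$ means that the first factor is omitted. Use the gauge of (a) and put $u_1=0$. By (5.2), $F_m$ becomes
$$(\mathbf K'_{[2,m]})^{-1}(R^\circ_{12}\cdots R^\circ_{1m})^{-1}\,L_1^\circ A_2^\circ\cdots A_m^\circ\,R^\circ_{12}\cdots R^\circ_{1m}\,\mathbf K_{[2,m]}.$$
The constant term of (3.4) is $L_1^\circ A_2^\circ R_{12}^\circ=R_{12}^\circ A_2^\circ L_1^\circ$, so this expression equals $F_{[2,m]}L_1^\circ$. Finally, $L^\circ v_\lambda$ is upper triangular with diagonal $q^{\lambda_i}v_\lambda$. In the first factor, the lower left block of the ungauged $F_m$ vanishes at $u_1=0$ by (a). Q.E.D.

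**Proof of Theorem 4.2 (i).**

*The relation on the Verma module.* By (3.4),
$$A_mL_{m-1}\cdots L_1|\lambda\rangle=(R'_{1m}\cdots R'_{m-1,m})^{-1}L_{m-1}\cdots L_1A_m^\circ\,R_{1m}\cdots R_{m-1,m}|\lambda\rangle.$$
Comparison with the definition of $F_m$ shows that $\widetilde B$ satisfies (4.3) on $\widetilde V\otimes\mathbf C[\zeta]$, with $\gamma=t^{-1}$ and with $\zeta L$ in place of $L$. It commutes with the $H_i$, because $F_m$ conserves weights.

This relation determines a map from its value on $|\lambda\rangle$, by induction on the depth of the weight. Now $\widetilde B\circ\zeta_m$ satisfies the same relation and sends $|\lambda\rangle$ into $\mathbf Cv_\lambda$. Hence
$$\widetilde B\circ\zeta(u)=t\gamma(u)\,\widetilde B$$
for a scalar series $\gamma$. The restriction $B$ of $\widetilde B$ to $\widetilde V$ satisfies (4.3) and (4.4) with this $\gamma$.

Conversely, any pair $(B,\gamma)$ as in the theorem reproduces $\widetilde B$ through the specialization $\zeta\mapsto t\gamma$. This proves uniqueness.

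*$U^\circ$-linearity.* By (5.2), the constant term of (4.3) is
$$C^\circ BL^\circ=(A^\circ)^{-1}BA^\circ.$$
The left side is upper triangular and the right side is lower triangular. Both have diagonal entries $B$. So $BL^\circ=L^\circ B$ and $BA^\circ=A^\circ B$. Thus $B$ is $U^\circ$-linear, and it is surjective because $W$ is irreducible.

*Descent to $V(\lambda)$.* Let $\widetilde V'$ be the maximal proper submodule of $\widetilde V$, and suppose that $B\widetilde V'\ne0$. Choose a weight vector $x\in\widetilde V'$ of minimal depth with $Bx\ne0$.

For $i\ne0,\ell$ we have $e_iBx=Be_ix=0$. Hence $Bx\in\mathbf Cv_\lambda$, and $x$ has weight $\lambda-m\delta$ with $m>0$. By (3.1), $\Omega x=p^mx$.

If $x'\in\widetilde V'$ has smaller depth than $x$, then $BA(u)x'=0$. So (4.3) gives $BL(u)x'=0$, and therefore $Bf_ix'=0$ for all $i$. Since $\Omega x-x$ is a sum of such vectors $f_ix'$, we obtain $(p^m-1)Bx=0$. This contradicts $|p|\ne1$. Q.E.D.

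### 5.2 The reflection relation

**Proposition 5.3.** *Define $\varphi(z)=1+O(z)$ by $B\psi(z)v_j=\varphi(z)v_\lambda$. Then $I(z)=\varphi(z)^{-1}B\Phi(z)$ has Laurent polynomial values, and $I(z^{-1})K(z)=K(z)_j\,I(z)$.*

*Proof.* The vector $B\psi(z)v_i$ has weight $\lambda-\epsilon_j+\epsilon_i$ in $W$. So it vanishes unless $i\ge j$ and $i$ lies in the block of $j$. For $i>j$ it is determined inductively by
$$e_bB\psi(z)v_i=q^{(\alpha_b,\mu)}B\psi(z)e_bv_i\qquad(b\ne0,\ell),$$
because $W$ has no singular vectors outside $\mathbf Cv_\lambda$. Hence the restriction of $I(z)$ to $|\mu\rangle\otimes V$ is independent of $z$ and is supported on the block of $j$.

From (3.5) and (4.3) we obtain
$$K_0'(u)\,I_1(z)\,L_0(u)=I_1(z)\,A_0(u)\,R_{10}(uz)K_0(u)R_{01}(u/z).\tag{5.3}$$
By induction on the depth in $H'$, this expresses $I(z)$ through its restriction to $|\mu\rangle\otimes V$, with Laurent polynomial coefficients in $z$. This proves the first assertion.

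The reflection equation (2.2) gives
$$K_1(z)\,R_{10}(uz)K_0(u)R_{01}(u/z)=R_{10}(u/z)K_0(u)R_{01}(uz)\,K_1(z).$$
Hence $I(z^{-1})K(z)/K(z)_j$ also solves (5.3). It agrees with $I(z)$ on $|\mu\rangle\otimes V$, and therefore everywhere. Q.E.D.

### 5.3 The eigenvalue

It remains to show that $\varphi=\varphi_j$. Each formula in (3.7) gives a difference equation for $\varphi$, and their compatibility determines $\gamma$.

Put $u=pz$ and $u'=u/Q$. We use the functions $k_\lambda$, $K^+$ and $\Pi$ of Appendix B. The restriction of $B\Phi(z)(A^\circ)^{-1}$ to $V\otimes U^\circ|\mu\rangle$ is $U^\circ$-linear, because $A^\circ$ is the braiding. On $V\otimes|\mu\rangle$ it equals $B\bar\psi(z)$. So Proposition B.1 applies to $B\bar\psi(z)$.

*First equation.* Apply $B$ to the first formula of (3.7). Using (4.3) and (3.6), we get
$$c\,B\psi_1(pz)=\chi(uz)\,\mathrm{Tr}_0\big(K_0'(u)^{-1}B\bar\psi_1(z)\check R_{01}(uz)\big)\,a_1K_1(u).$$
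Since $uz=t^2u^2/Q$, Proposition B.1 gives
$$c\,\frac{\varphi(pz)}{\varphi(z)}=\frac{\chi(t^2u^2/Q)\,k_\lambda(tu)\,K(u)_j}{\gamma(u)}.\tag{5.4}$$

*Second equation.* In this step $A$ and $C$ are evaluated at $u'$. Multiplying (3.4) by $P$ gives
$$\chi(u'^2)\,A_0\check R_{02}(u'^2)C_0=\chi(t^2u'^2)\,C_2\check R_{02}(t^2u'^2)A_2.$$
Put $K^\flat=D^{-1}K^+(Q/u)$. By (B.2) and $K(u')=K(Q/u)^{-1}$, we have $\mathrm{str}_2(\check R_{02}(u'^2)K_2^\flat)=K_0(u')$. Therefore
$$A_0K_0(u')C_0=\frac{\chi(t^2u'^2)}{\chi(u'^2)}\,\mathrm{str}_2\big(C_2\check R_{02}(t^2u'^2)A_2K_2^\flat\big).$$
Apply both sides to $\bar\psi_1(u)K_1(u)^{-1}\check R_{01}\big(Q/(t^2u^2)\big)$ and take $\mathrm{Tr}_0$. On the right, (3.6) removes $A_2$. It leaves between the two $\check R$-factors the numerical matrix
$$\sum Z'\otimes Z''=R_{12}(uu')K_1(u)^{-1}a_2K_2^\flat.$$
By (B.2), the trace $\mathrm{Tr}_0$ turns this product into $(\sum Z'DZ'')_1P_{12}$, and
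$$\sum Z'DZ''=\chi(uu')\,K^+(u)\,a\,K^\flat=\chi(uu')\,\vartheta(u^2/Q)\,\Pi_0(u)\,aD^{-1}.$$
By (2.1) we have $\chi(uu')\vartheta(u^2/Q)=\chi(u'^2)$. So the right side equals $\chi(t^2u'^2)\,\Pi_0(u)\,\mathcal C_{u'}\psi(u)$.

Now apply $B$. On the left use $BAKC=K'B$, which is (4.3), and Proposition B.1 at the point $Q/(tu)$. On the right use the second formula of (3.7). The result is
$$c\,\frac{\varphi(pz)}{\varphi(z)}=\frac{\chi(t^2u^2/Q^2)\,\Pi_0(u)\,K(u)_j}{\gamma(u/Q)\,k_\lambda\big(Q/(tu)\big)}.\tag{5.5}$$

*Solution.* Comparing (5.4) with (5.5) gives
$$\frac{\gamma(u)}{\gamma(u/Q)}=\frac{\Pi_\lambda(tu)}{\Pi_0(u)}.$$
By (B.6) and $\gamma(0)=t^{-1}$, it follows that
$$\gamma(u)=t^{-1}\,\mathrm{Exp}\Big[(t^2-1)\eta u^2+\frac{r(t^2\sigma_+-1+Q')+r^{-1}Q(\sigma_--1+1/Q')}{Q-1}\,u\Big].\tag{5.6}$$
By (2.1), $\chi(t^2u^2/Q)=\mathrm{Exp}[\omega^2t^2u^2/(Q-1)]$. By (B.3) and (B.4), $k_\lambda(tu)K(u)_j$ is a constant times
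$$\mathrm{Exp}\Big[(Q^{-1}-1)t^2u^2+\frac{\sigma_-}{r}u+\iota\Big(r-\frac1r+\frac{q^{-2\nu_j}}{rx_j}-\frac{rq^{2\nu_j}x_j}p\Big)u\Big].$$
Insert these expressions into (5.4), and use
$$\frac{\omega^2}{Q-1}+Q^{-1}-1=\eta\,(1+Q^{-1}).$$
The constant is fixed by $\varphi(0)=1$, and we obtain
$$\frac{\varphi(pz)}{\varphi(z)}=\mathrm{Exp}\big[\eta\,(p^2+p)z^2+(rc_++r^{-1}c_-)\,pz\big].$$
The only power series solution with $\varphi(0)=1$ is (4.2). Together with Proposition 5.3, this proves Theorem 4.2 (ii). Q.E.D.

## Appendix A. $K$-matrix

Extend the basis of $V_z$ by $v_{i-n}=zv_i$. Taking $v_{b+1-n},\dots,v_b$ as a new basis amounts to renumbering the nodes by $i\mapsto i-b$ modulo $n$ and rotating the parity sequence. After rescaling by signs, $V_z$ becomes the module $V_{\pm z}$ of the renumbered algebra. The sign only changes $r$ to $\pm r$.

Since $K(z)$ maps $V_z$ to $V_{1/z}$, the entries moved to the front are multiplied by $z^2$. The three families of [1] are, in block form,
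$$1,\qquad\mathrm{diag}\Big(1,\frac{1-r/z}{1-rz}\Big),\qquad\mathrm{diag}\Big(1,\frac{1-r/z}{1-rz},z^{-2}\Big).$$
Moving the last block of the third matrix to the front gives a matrix of the second kind. A matrix of the second kind is scalar for $r=0$, and otherwise it is proportional to that of Definition 2.3. A further rotation exchanges its two blocks and replaces $r$ by $1/r$.

Hence, for $r\ne0$, either arc between the two marked nodes may serve as the first block. Condition (4.1) asks that $(\lambda,\alpha_i)$ vanish at the interior nodes of that arc.

## Appendix B. Quantum trace

Definition 2.1 and the telescoping identity $\omega\nu_iD_{ii}=q^{2s_{i-1}}-q^{2s_i}$ give
$$\mathrm{Tr}_0\check R_{01}=1,\qquad\mathrm{Tr}_0\check R_{01}^{-1}=1+\omega\,\mathrm{Tr}\,1=Q,\qquad\mathrm{Tr}_0(\check R_{02}^{-1}\check R_{01})=D_1P_{12}.\tag{B.1}$$
It follows that $\mathrm{Tr}_0(\check R_{01}^{-1}Z_1\check R_{01})=\mathrm{Tr}\,Z$. Writing $\check R(y)=\check R^{-1}-\omega/(1-y)$, we also get
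$$\mathrm{Tr}_0\big(\check R_{02}(y)\check R_{01}(x)\big)=D_1P_{12}\qquad\text{if }xyQ=1.\tag{B.2}$$

Define $Y$ on any $U^\circ$-module as in Definition 4.1. The element $Q+u\omega\,\mathrm{Tr}\big((Y-u)^{-1}\big)$ is central. We denote its value on a module with highest weight $\lambda$ by $Z_\lambda(u)$. Formula (B.4) below is of Perelomov–Popov type [17, 18], and we include a proof in our normalization.

**Proposition B.1.** *Let $W'$ and $W$ be highest weight $U^\circ$-modules with highest weights $\mu=\lambda-\epsilon_j$ and $\lambda$. Let $G:V\otimes W'\to W$ be $U^\circ$-linear, and put $y=\iota\,rt\,q^{2\nu_j}x_j$. Then*
$$\mathrm{Tr}_0\big(\kappa(Y_0;u)^{-1}G_1\check R_{01}(u^2/Q)\big)=k_\lambda(u)\,G_1,\qquad k_\lambda(u)=\frac{1-u^2}{1-u^2/Q}\cdot\frac{1-uy/Q}{y-u}\,Z_\lambda(u).\tag{B.3}$$
*Moreover,*
$$Z_\lambda(u)=\prod_{i>\ell}\frac{rt\,q^{2\nu_i}x_i-u}{rt\,x_i-u}.\tag{B.4}$$

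*Proof.* Let $Y'$ be the matrix $Y$ on $V_1\otimes W'$. Write $\check R=\check R_{01}$ and put $Y''=\check RY'\check R$. The coproduct formulas for $\mathcal R$ and the remark after Proposition 2.2 give $Y_0G=GY''$.

For weight reasons, $G$ is supported on the block of $j$. For $j>\ell$, composing $G$ with the double braiding multiplies it by
$$q^{(\mu,\mu+2\rho)+(\epsilon_{\ell+1},\epsilon_{\ell+1}+2\rho)-(\lambda,\lambda+2\rho)}=q^{2\nu_j}x_j.$$
Hence $GY'=yG$ for all $j$.

The resolvents $J'=(Y'-u)^{-1}$ and $J''=(Y''-u)^{-1}$ commute by (2.3). The Hecke relation gives
$$J''\check R=\check R^{-1}J'+u\omega J''J'.\tag{B.5}$$
Therefore
$$G\,\mathrm{Tr}_0(J''\check R)=\frac{Z_\lambda}{y-u}\,G,\qquad G\,\mathrm{Tr}_0J''=\frac{Z_\lambda-Q}{u\omega}\,G.$$
Substituting $\kappa(Y'';u)^{-1}=-u+(1-u^2)J''$ yields (B.3).

Next, multiply (B.5) on the right by $\check R^{-1}=\check R+\omega$ and use (B.5) again. This gives
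$$J''(1-u\omega^2Y'J'^2)=\check R^{-1}J'\check R+\omega\check R^{-1}J'+u\omega J'\check R^{-1}J'.$$
If $G\ne0$, applying $G\,\mathrm{Tr}_0$ shows that $Z_\lambda(u)\,\vartheta(y/u)=Z_\mu(u)$. The product in (B.4) satisfies the same recursion.

For generic Verma modules of the second block, a nonzero $G$ exists for each $j>\ell$. So the ratio of the two sides of (B.4) is invariant under $\lambda\mapsto\lambda-\epsilon_j$. Its coefficients at $u=\infty$ are Laurent polynomials in the $q^{\lambda_i}$, so they are constant. For the trivial module both sides equal $(Q'rt-u)/(rt-u)$. Q.E.D.

For the numerical $K$-matrix we put $K^+(u)_1=\mathrm{Tr}_0\big(K_0(u)^{-1}\check R_{01}(u^2/Q)\big)$. If $m=\mathrm{diag}(m',m'')$ is scalar on each block, Definition 2.1 gives
$$(1-x)\,\mathrm{Tr}_0\big(m_0\check R_{01}(x)\big)=\mathrm{diag}\big((Q'-xQ)m'-(Q'-1)m'',\ (1-xQ')m''-x(Q-Q')m'\big).$$
Hence the two blocks of $K^+(u)$ are given by the formula for $k_\lambda(u)$ in (B.3), with $y=0$ and $y=Q'r$ respectively, and with $Z_\lambda$ replaced by $(Q'r-u)/(r-u)$.

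The parameter $y$ cancels in the product $k_\lambda(u)k_\lambda(Q/u)$. In particular $K^+(u)K^+(Q/u)$ is scalar. We set
$$\Pi_\lambda(u)=\frac{k_\lambda(u)\,k_\lambda(Q/u)}{\vartheta(u^2/Q)},\qquad\Pi_0(u)=\frac{K^+(u)\,K^+(Q/u)}{\vartheta(u^2/Q)}.$$
From (B.3) and (B.4) we obtain
$$\begin{aligned}\Pi_\lambda(tu)&=Q'\,\mathrm{Exp}\Big[(1-Q^{-2})\,\eta\,t^2u^2+\Big(\frac{\sigma_-}r+\frac{rt^2\sigma_+}Q\Big)u\Big],\\ \Pi_0(u)&=Q'\,\mathrm{Exp}\Big[(1-Q^{-2})\,\eta\,u^2+\Big(\frac{1-1/Q'}r+\frac{r(1-Q')}Q\Big)u\Big].\end{aligned}\tag{B.6}$$
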